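# The double-scaling limit of tensor models at fixed volume: summing all sub-dominant orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The double-scaling limit of the IID tensor model has so far been constructed order by order in $1/N$, without a bound on the sum of the discarded terms. We control the sum over all orders. For rank $D\ge3$ and graphs with $2p$ vertices, we prove that there is a first-order transition at $p=x_cN^{D/2}$, and we compute $x_c$ exactly. Below it, the sub-dominant orders sum to the exponential of the next-to-leading correction. Above it, graphs of extensive degree dominate, and we obtain their exact growth rate. At fixed volume, the conjectured double-scaling limit therefore holds for $D=3$, holds only in a finite window for $D=4$, and fails for every $D\ge5$.

## 1 Introduction

Tensor models generate random triangulations in dimension $D\ge3$, as matrix models do in dimension two. In the colored IID model the Feynman graphs are edge-colored graphs, and the $1/N$-expansion orders them by an integer, the degree [1]. The leading order (LO) consists of melonic graphs and has susceptibility exponent $1/2$ [2].

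Kamiński, Oriti and Ryan [3] identified the next-to-leading order (NLO). They found the same critical coupling $g_c$ and the exponent $3/2$. They conjectured a double-scaling limit at fixed $N^{D-2}(1-g/g_c)$, resting on two hypotheses: a sequence of increasingly singular orders survives, and all the others are washed away.

Gurau and Schaeffer [4] then solved every *fixed* order. They proved that its generating function is algebraic and found its dominant singularity. They also showed that the series of most singular terms is summable for $3\le D\le5$, but not for $D\ge6$. Related models were treated in [5, 6].

These results take the volume to infinity at fixed degree and sum over the degree afterwards. They do not show that the discarded terms have a negligible sum. Since the number of graphs grows factorially, that requires estimates uniform in the degree. The counts of colored triangulations in [7, 8] allow large degree, but concern manifolds and hold only up to exponential factors. The ensemble with $N=1$ was studied in [9].

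In this paper we estimate the complete coefficient $G_{N,p}$ of $g^p$ in the 2-point function, as $p$ and $N$ grow together. Our first main result is that
$$
G_{N,p}\sim G_{\mathrm{LO},p}\,\exp\!\big(a_D\,p/N^{D-2}\big)\qquad\text{when}\quad p/N^{D/2}\to x<x_c ,
$$
with explicit constants $a_D$ and $x_c$. Our second is that the threshold is sharp: for $x>x_c$ the ratio $G_{N,p}/G_{\mathrm{LO},p}$ grows exponentially in $p$, at a rate that we compute. The main new ingredient is a count of colored graphs with a sub-exponential error.

Section 2 reviews the model, Section 3 states the combinatorial results, and Section 4 derives the main theorem from them. Section 5 returns to the conjecture of [3]. The combinatorial proofs are in the appendix.

### 1.1 Random matrices and double scaling at fixed volume

A heuristic comparison shows what is at stake. In a matrix model, surfaces of genus $h$ with $2p$ triangles have weight of order $(p^{5/2}/N^2)^h$ relative to planar ones, so double scaling probes $p\sim N^{4/5}$. Generic gluings have total weight about $p!/N^p$ and take over only at $p\sim N$. The two scales are well separated.

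For tensors, the scaling of [3] probes $p\sim N^{D-2}$. Generic gluings have total weight about $(p!/N^{Dp/2})^{D-1}$ and take over at $p\sim N^{D/2}$. These scales cross at $D=4$. The difficulty is to prove that no intermediate family of graphs takes over sooner.

## 2 Tensor model essentials

Throughout, $D\ge3$ is fixed and $\nu=N^{D/2}$. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $D$ and, where one is assumed, on an upper bound for the ratio of the size to $\nu$.

### 2.1 IID model and 1/N-expansion

The model has $D+1$ complex tensors $\phi^0,\dots,\phi^D$ of rank $D$ and size $N$, with action
$$
\sum_i\phi^i\cdot\bar\phi^i+N^{-D(D-1)/4}\Big(\lambda\sum_n\prod_i\phi^i_{n_i}+\bar\lambda\sum_n\prod_i\bar\phi^i_{n_i}\Big),\qquad g=\lambda\bar\lambda .
$$
In each interaction, every two tensors share one index.

A *graph* will mean a connected bipartite graph with exactly one edge of each color $0,\dots,D$ at every vertex. Its *size* $m$ is the number of white vertices. Its *faces* are its bicolored cycles. If there are $F$ faces, the *degree* is
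$$
\delta=D+\tbinom D2m-F,\qquad 0\le\delta\le\tbinom D2m. \tag{1}
$$
This is $2\omega/(D-1)!$ in the notation of [3]. The *weight* of the graph is $N^{-\delta}=\nu^{-2\delta/D}$.

A *rooted* graph has a distinguished edge of color $0$. Labelled graphs of size $m$ are the connected $(D+1)$-tuples of bijections from $m$ white to $m$ black vertices. In any isomorphism class, they are $m!(m-1)!$ times as numerous as the rooted graphs.

### 2.2 Essentials of (D+1)-colored graphs

**Bubbles.** A $k$-bubble is a connected component of the subgraph formed by $k$ given colors. A 3-bubble and its faces form a closed orientable surface. The bubble is *planar* if this surface is a sphere.

**Jackets.** Each of the $D!$ cyclic orders $J$ of the colors embeds the graph in an orientable surface $\Sigma_J$. Its $F_J$ faces are those whose two colors are adjacent in $J$. The average of $F_J$ over $J$ is $2F/D$, so the average genus is $\delta/D$.

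**Dipoles.** Here a *dipole* is a pair of vertices joined by exactly $k$ edges, with $2\le k\le D-1$. No separation condition is imposed. For each remaining color, the two edges of that color leaving the dipole form a *port*. A dipole with $k=D-1$ is a *rung*, and has two ports. A pair joined by exactly $D$ edges is a *melon*.

**Chains.** Two vertex-disjoint rungs are *linked* if they share a port. A *chain* of length $\ell$ is a sequence of $\ell$ vertex-disjoint, successively linked rungs. Its port colors form a word $c_0\dots c_\ell$ with $c_{i-1}\ne c_i$. Following [4], it is *broken* if the word uses at least three colors, and *unbroken* otherwise. A graph consisting of a chain closed on itself is a *necklace*.

**Skeletons.** A *skeleton* is a graph in which at least three edges leave every nonempty proper set of vertices. In any graph, a vertex set left by at most two edges has equally many black and white vertices, because some color does not leave it. The outgoing edges, if any, are then two edges of the same color.

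### 2.3 Observables

The 2-point function is the formal series
$$
G_{N,g}=1+\sum_{p\ge1}G_{N,p}\,g^p,\qquad G_{N,p}=\sum_{\mathcal G\text{ rooted, of size }p}N^{-\delta(\mathcal G)} .
$$
We allow real $N\ge1$. Probabilistic statements refer to the law $N^{-\delta(\mathcal G)}/G_{N,p}$ on rooted graphs of size $p$.

Let $T_\delta(u)$ count rooted skeletons of degree $\delta$ by size, and put $S(u)=\sum_\delta N^{-\delta}T_\delta(u)$. We use the standard skeleton expansion (see [10] for tensor models). A rooted graph, opened at its root, is a string of one-particle irreducible pieces. Each piece arises in exactly one way from a rooted skeleton, by inserting 2-point graphs on its $(D+1)m-1$ other edges. By (1), degrees add under insertion. Hence
$$
G_{N,g}=1+S\big(g\,G_{N,g}^{D+1}\big).
$$
The series $u=gG_{N,g}^{D+1}$ satisfies $u=g(1+S(u))^{D+1}$, and Lagrange inversion gives
$$
G_{N,p}=\frac1M\,[u^p]\,\big(1+S(u)\big)^M,\qquad M=(D+1)p+1. \tag{2}
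$$
In each term of (2), the degree is the sum of the degrees of the chosen skeletons. Formula (2) is a balls-in-boxes partition function. Such models have been used as a mean-field description of simplicial gravity [11]. Here the representation is exact, and the task is to estimate $S$.

## 3 Graphs

### 3.1 Leading and next-to-leading orders

We use two published classifications.

First, the graphs of degree $0$ are those obtained from the two-vertex graph by inserting melons [2]. Hence $T_0(u)=u$ and
$$
G_{\mathrm{LO},p}=\frac1M\binom Mp\sim\beta\,g_c^{-p}p^{-3/2},\qquad g_c=\frac{D^D}{(D+1)^{D+1}},\quad \beta=\sqrt{\frac{D+1}{2\pi D^3}} .
$$

Second, the smallest positive degree is $D-2$, and the graphs of that degree are the unbroken necklaces with melons inserted [3].

There is one unbroken necklace for each even size and each pair of port colors. Its automorphisms are transitive on white vertices, so it gives one rooted graph. The only coincidence occurs for $D=3$ and size $2$, where complementary pairs of colors give the same graph. Therefore
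$$
T_{D-2}(u)=\binom{D+1}2\frac{u^2}{1-u^2}-3u^2\,\mathbf 1_{D=3},\qquad a_D:=D\,T_{D-2}(1/D)=\frac{D^2}{2(D-1)}-\mathbf 1_{D=3}.
$$
In particular, $a_3=5/4$ and $a_4=8/3$.

### 3.2 All orders: statement of the results

A skeleton is *reduced* if it has no chain of length four. Every skeleton other than a necklace has a *reduction* of the same degree, obtained by shortening its long chains (Lemma A.1). This is a version of the schemes of [4].

To count reduced skeletons, we look for edges that can be erased and then recovered from very little information.

**Definition 3.1.** Given a set $Y$ of at most $4F$ edges of $\mathcal G$, a *region* is a bubble of $\mathcal G$ or a connected component of $\mathcal G-Y$. A set of edges is *forced* if, for some $Y$, it can be ordered as $e_1,\dots,e_r$ and assigned distinct regions $R_1,\dots,R_r$ so that each $e_k$ lies on a cycle of $R_k$ avoiding $e_{k+1},\dots,e_r$.

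A jacket provides $2F/D-1$ forced edges. The key fact is that reduced skeletons have more, by a fixed proportion of $F$.

**Proposition 3.2.** *There is $\eta\in(0,1/3)$, depending only on $D$, such that every reduced skeleton has a forced set of at least $(2/D+\eta)F-C$ edges.*

This yields two estimates. The first is uniform in the degree.

**Proposition 3.3.** *For all $\delta\ge D-1$ and $0\le u<1/D$,*
$$
T_\delta(u)\le C^\delta\,\delta^{2\delta/D}\,(1-Du)^{2-3\delta/D}.
$$

The second is sharp at exponential order.

**Proposition 3.4.** *Fix $\bar x>0$. For $t\le m\le\bar x\nu$, the rooted skeletons of size $m$ with a reduction of size $t$ have total weight at most*
$$
D^{m-t}\,\big(t!/\nu^t\big)^{D-1}\exp\big(C\nu^{1-c}\big).
$$
*For all large $m$ and all $N\ge1$, the rooted skeletons of size $m$ have total weight at least $(m!/\nu^m)^{D-1}$.*

## 4 Critical behavior

For $x>0$ and $0\le\mu\le1$, define
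$$
\varphi_x(\mu)=(D-1)\mu\log\frac{x\mu}{e}-(1-\mu)\log(1-\mu)-(D+\mu)\log(D+\mu)+D\log D,
$$
and let $\Phi(x)=\max_\mu\varphi_x(\mu)$. Define $\mu_c\in(0,1)$ and $x_c$ by
$$
(1-\mu_c)\Big(1+\frac{\mu_c}D\Big)^De^{(D-1)\mu_c}=1,\qquad x_c=\frac1{\mu_c}\Big(\frac{D+\mu_c}{1-\mu_c}\Big)^{1/(D-1)}. \tag{3}
$$
The logarithm of the left side of the first equation is strictly concave in $\mu_c$. It vanishes with positive slope at $0$ and tends to $-\infty$ at $1$, so the root is unique. One finds $x_c\approx8.1$ for $D=3$ and $x_c\approx6.2$ for $D=4$.

**Theorem 4.1.** *Let $p,N\to\infty$ with $p/N^{D/2}\to x\in[0,\infty)$.*

*(i) If $x>0$, then $\frac1p\log(G_{N,p}/G_{\mathrm{LO},p})\to\Phi(x)$. Moreover, $\Phi(x)=0$ for $x\le x_c$, and $\Phi(x)\ge(D-1)\mu_c\log(x/x_c)$ for $x>x_c$.*

*(ii) If $x>x_c$, then $\varphi_x$ has a unique maximizer $\mu(x)>\mu_c$, and $\delta/p\to\binom D2\mu(x)$ in probability.*

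*(iii) If $x<x_c$, put $\zeta=a_D\,p/N^{D-2}$. Then*
$$
G_{N,p}=(1+o(1))\,G_{\mathrm{LO},p}\;e^{\zeta},
$$
*and the total variation distance between the law of $\delta/(D-2)$ and the Poisson law of mean $\zeta$ tends to zero.*

### 4.1 The growth rate and the transition

Assume $x>0$.

**Lower bound.** Fix $\mu\in(0,1)$. In (2), keep the terms in which one factor contributes a skeleton of size $m=\lfloor\mu p\rfloor$ and all others contribute $1$ or $u$. By Proposition 3.4 and Stirling's formula,
$$
G_{N,p}\ge\Big(\frac{m!}{\nu^m}\Big)^{D-1}\binom{M-1}{p-m}=G_{\mathrm{LO},p}\;e^{p\varphi_x(\mu)+o(p)}.
$$

**Upper bound.** Put $\theta=1/\log\nu$. Call a skeleton of positive degree *light* if $\delta\le\nu\theta^3$, and *heavy* otherwise. Necklaces have degree at most $D$ (Appendix A.1), so they are light.

For $u\le(1-\theta)/D$ and $D-1\le\delta\le\nu\theta^3$, Proposition 3.3 gives
$$
N^{-\delta}T_\delta(u)\le\big(C(\delta/\nu)^2\theta^{-3}\big)^{\delta/D}\le(C\theta^3)^{\delta/D}.
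$$
The term $\delta=D-2$ is $O(N^{2-D})$. So the light part $\Lambda(u)$ of $S(u)$ is $o(1)$, uniformly for these $u$.

By (1), a term of (2) contains at most $C\theta^{-3}$ heavy skeletons. Their positions, sizes and reduced sizes can therefore be chosen in $e^{o(p)}$ ways. Fix a choice with total size $m$ and total reduced size $t=\mu p$. Apply Proposition 3.4 to each heavy skeleton and use $\prod t_i!\le t!$. The error factors multiply to $e^{o(p)}$, so the contribution is at most
$$
e^{o(p)}\Big(\frac{t!}{\nu^t}\Big)^{D-1}D^{m-t}\,[u^{p-m}]\big(1+u+\Lambda(u)\big)^M\le e^{o(p)}\Big(\frac{t!}{\nu^t}\Big)^{D-1}u^{t-p}(1+u)^M
$$
for any $0<u\le(1-\theta)/D$. Take $u=(1-\theta)(1-\mu)/(D+\mu)$, or let $u\to0$ if $\mu=1$. The bound becomes $G_{\mathrm{LO},p}\,e^{p\varphi_x(\mu)+o(p)}$, uniformly in $\mu$. This proves the limit in (i).

**The threshold.** We have $\varphi_x(0)=0$ and $\varphi_x(\mu)=\varphi_1(\mu)+(D-1)\mu\log x$. Thus $\Phi(x)=0$ exactly when
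$$
\log x\le\inf_{0<\mu\le1}\frac{-\varphi_1(\mu)}{(D-1)\mu}.
$$
The ratio tends to $+\infty$ at $0$ and has slope $+\infty$ at $1$, so its minimum is interior. At the minimizer and the threshold value of $x$, both $\varphi_x$ and
$$
\varphi_x'(\mu)=(D-1)\log(x\mu)+\log\frac{1-\mu}{D+\mu}
$$
vanish. These two equations are equivalent to (3). Evaluating $\varphi_x$ at $\mu_c$ completes (i).

**The degree.** The function $\varphi_x'$ is strictly concave and tends to $-\infty$ at both endpoints. For $x>x_c$ it is positive at $\mu_c$, and $\Phi(x)>0$. Its larger zero $\mu(x)>\mu_c$ is therefore the unique maximizer, and $x\Phi'(x)=(D-1)\mu(x)$.

For every real $s$, part (i) gives
$$
\frac1p\log\mathbb E\,e^{s\delta}=\frac1p\log\frac{G_{Ne^{-s},p}}{G_{N,p}}\longrightarrow\Phi(xe^{Ds/2})-\Phi(x).
$$
For $x\ne x_c$ this limit is differentiable at $s=0$. Chernoff's inequality then shows that $\delta/p\to\frac D2x\Phi'(x)$ in probability. This proves (ii), and also shows that $\delta/p\to0$ in probability when $0<x<x_c$.

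### 4.2 Below the threshold

Let $x<x_c$. Then $\zeta=O(p^{(4-D)/D})=O(p^{1/3})$. In a term of (2), let $\Delta$ be the total degree of the skeletons of degree at least $D-1$. At most $p/2$ factors contribute a skeleton of positive degree.

**Terms with $\Delta=0$.** Let $W_k$ be the sum of those with exactly $k$ NLO skeletons. Let $\xi_n$ be binomial with parameters $n$ and $1/(D+1)$. Let $Z_k$, independent of it, be a sum of $k$ independent variables with probability generating function $T_{D-2}(z/D)/T_{D-2}(1/D)$. Then
$$
\frac{W_k}{G_{\mathrm{LO},p}}=\binom Mk\Big(\frac{\zeta}{M-1}\Big)^k\,\frac{\mathbb P(\xi_{M-k}+Z_k=p)}{\mathbb P(\xi_M=p)} .
$$
By the local limit theorem for the binomial law, this is at most $C\zeta^k/k!$ for all $k$. Since $\mathbb EZ_k=O(k)$, it equals $(1+o(1))\zeta^k/k!$ uniformly for $k\le p^{2/5}$. The Poisson tail beyond $p^{2/5}$ is negligible, so
$$
\sum_k\Big|\frac{W_k}{G_{\mathrm{LO},p}}-\frac{\zeta^k}{k!}\Big|=o(e^\zeta). \tag{4}
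$$

**Terms with $\Delta>0$.** Let $Q_\Delta$ be their sum for a given $\Delta$. Now set
$$
\theta=\frac1{2D}\sqrt{\Delta/p}\le\frac12,\qquad u=\frac{1-\theta}D .
$$
For a series $A$ with non-negative coefficients and $n\ge p$, the coefficient of order $p$ of $A(z)(1+z)^n$ is at most $Cp^{-1/2}A(u)u^{-p}(1+u)^n$. This follows from the bound $Cp^{-1/2}$ on binomial probabilities.

The function $(D+1)\log(1+u)-\log u$ is stationary at $1/D$, so
$$
M^{-1}p^{-1/2}u^{-p}(1+u)^M\le C\,G_{\mathrm{LO},p}\,e^{Cp\theta^2}\le C^\Delta G_{\mathrm{LO},p}.
$$
Since $T_{D-2}(u)/(1+u)$ is increasing, the sum over the number of NLO skeletons contributes at most $e^{\zeta M/(M-1)}\le Ce^\zeta$. Hence
$$
\frac{Q_\Delta}{G_{\mathrm{LO},p}\,e^\zeta}\le C^\Delta\sum_{j\ge1}\frac1{j!}\sum_{\substack{\delta_1+\dots+\delta_j=\Delta\\ \delta_i\ge D-1}}\ \prod_{i=1}^jMN^{-\delta_i}T_{\delta_i}(u).
$$
Use Proposition 3.3 together with $M\theta^2\le C\Delta$, $\delta\le\Delta$ and $p\le x_c\nu$. This gives
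$$
MN^{-\delta}T_\delta(u)\le\Delta\,C^\delta\Big(\frac\Delta\nu\Big)^{2\delta/D}\Big(\frac\nu\Delta\Big)^{3\delta/(2D)}=\Delta\,C^\delta\Big(\frac\Delta\nu\Big)^{\delta/(2D)}.
$$
There are at most $2^\Delta$ compositions of $\Delta$, and $\sum_j\Delta^j/j!\le e^\Delta$. Therefore
$$
Q_\Delta\le G_{\mathrm{LO},p}\,e^\zeta\,(C\Delta/\nu)^{\Delta/(2D)}. \tag{5}
$$

Choose $\varepsilon=1/(2C)$, with $C$ as in (5). By dominated convergence, the terms with $0<\Delta\le\varepsilon\nu$ sum to $o(G_{\mathrm{LO},p}e^\zeta)$. The event $\Delta>\varepsilon\nu$ has vanishing probability, by Section 4.1 if $x>0$ and by (1) if $x=0$. Together with (4), this proves (iii). ∎

## 5 Discussion: when is there a double-scaling limit?

At fixed volume, the scaling proposed in [3] keeps $y=p/N^{D-2}$ fixed. If only the orders retained there survive, $G_{N,p}/G_{\mathrm{LO},p}$ should have a finite limit. Theorem 4.1 decides when this happens.

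**Corollary 5.1.** *Let $N\to\infty$ with $p/N^{D-2}\to y\in(0,\infty)$.*

- *For $D=3$, $G_{N,p}/G_{\mathrm{LO},p}\to e^{5y/4}$ for every $y$.*
- *For $D=4$, the ratio tends to $e^{8y/3}$ if $y<x_c$, and grows exponentially in $p$ if $y>x_c$.*
- *For $D\ge5$, the ratio grows faster than any exponential in $p$, for every $y$.*

*Proof.* In the three cases, $p/\nu$ tends to $0$, $y$ and $\infty$ respectively. In the last case, use that $G_{N,p}$ decreases with $N$ and that $\Phi(x)\to\infty$ as $x\to\infty$. ∎

The critical dimension at fixed volume is thus four, whereas the order-by-order analysis singles out six. For $D=5$, the series of dominant terms in [4] is summable, but the discarded terms overwhelm it. For $D\ge6$, the scaling of [4] corresponds to $p\sim N^{2D/3}$, which is also beyond the threshold.

One can return to fixed coupling. By Proposition 3.4, the series $G_{N,g}$ has zero radius of convergence for each $N$, so we truncate it. For $0<x<x_c$, define the susceptibility
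$$
\chi=\sum_{p\le x\nu}p\,G_{N,p}\,g^p,\qquad g=g_c\big(1-\kappa N^{2-D}\big).
$$
Theorem 4.1(iii) holds along every sequence, hence uniformly for large $p\le x\nu$. A Riemann sum then gives
$$
\chi\sim\beta\sqrt{\frac{\pi N}{\kappa-5/4}}\quad(D=3,\ \kappa>5/4),\qquad
\chi\sim\beta N\int_0^x e^{-(\kappa-8/3)y}\,\frac{dy}{\sqrt y}\quad(D=4).
$$
For $D=3$, the limit does not depend on the truncation. It has the square-root form found by term-by-term resummation [4, 5, 6], and its expansion in $1/\kappa$ gives the exponents conjectured in [3]. For $D=4$, the truncation remains visible.

In the language of dynamical triangulations, $\log N$ is proportional to the inverse bare Newton constant. The transition occurs at $\log N=\frac2D\log(p/x_c)$, where $\delta/p$ jumps from $0$ to $\binom D2\mu_c$. Above the threshold, one generic skeleton of size $\mu(x)p$, decorated with melons, already attains the growth rate.

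## 6 Conclusions

We have estimated the sum of all orders of the $1/N$-expansion of the IID model, for volumes up to any fixed multiple of $N^{D/2}$. The NLO correction exponentiates up to an explicit threshold, where a first-order transition occurs. This settles the fixed-volume form of the double-scaling conjecture in every dimension, apart from the single point $D=4$, $y=x_c$.

At $x=x_c$ we obtain only the exponential rate. Our results concern the perturbative coefficients, summed over all topologies. We have not addressed a non-perturbative definition of the integral, or ensembles of fixed topology.

## Appendix A. All orders: technical details

Sections A.1 and A.2 adapt the chain calculus of [4] to skeletons. Sections A.3 and A.4 contain the new counting argument.

### A.1 Some features of chains

A face entering a rung through one port leaves through the other only if its colors are the two port colors. Otherwise it turns back. So no face crosses a broken chain, and only the two strands of colors $\{c_0,c_1\}$ cross an unbroken one.

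Close each end of a chain of length $\ell$ by joining its two half-edges. The result is melonic, so it has $D+\binom D2\ell$ faces. The two new edges lie on $2D$ faces if the chain is broken, and on $2D-1$ faces otherwise. The number of faces internal to the chain is therefore
$$
\tbinom D2\ell-D\quad\text{(broken)},\qquad\tbinom D2\ell-D+1\quad\text{(unbroken)}. \tag{6}
$$
It follows that broken necklaces have degree $D$, and unbroken ones have degree $D-2$.

The *type* of a chain records its end colors, whether it is broken and, if it is unbroken, its two colors. Each type has a representative of length $2$ or $3$. We fix one.

**Lemma A.1.** *In a skeleton that is not a necklace, the maximal chains of length at least two are vertex-disjoint. Replacing each one of length at least four by the representative of its type gives a reduced skeleton of the same degree.*

*Proof.* Distinct rungs can overlap only if $D=3$. In that case, suppose a vertex of one of two linked rungs lies in a further rung. That rung must use both of the vertex's port edges. Then at most two edges leave the four vertices of the linked rungs, so the skeleton is a necklace of size two. Linked rungs therefore overlap no others. Each rung has two ports, so the links form disjoint paths, since a cycle would be a necklace.

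No edge belongs to both end ports of a chain, since otherwise at most two edges would leave the chain. The replacement thus creates no rung outside the chains and no link at their ends. So the result has no chain of length four.

The type determines how faces pass through a chain, so (1) and (6) show that the degree is unchanged. Finally, a two-edge cut cannot split a rung, because its edges have the same color. It either leaves every chain whole or consists of a port between two rungs. In both cases it lifts to a two-edge cut of the original graph. ∎

### A.2 Deleting dipoles and chains

Take a nonempty family of vertex-disjoint dipoles or chains, called *connectors*, in a skeleton $\mathcal G$ that is not a necklace. The ports of a chain now mean its two end ports. Delete the connectors. At each port, join the two free half-edges and place a *mark* at the junction. The resulting components are graphs or *rings* without vertices. A ring has $D$ faces and degree $0$ by convention.

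Let $\Pi$ be the bipartite multigraph of connectors and components, with one edge for each mark. It is connected. It has no bridge, because the corresponding port would be a two-edge cut of $\mathcal G$. All its valences are therefore at least two, and its cycle rank $L$ satisfies
$$
\sum_{\text{nodes}}(\text{valence}-2)=2(L-1). \tag{7}
$$
Let $V$ be the number of components that have exactly two marks and positive degree.

**Lemma A.2.** *If every connector has two ports, the connectors are contained in at most $3(L-1)+V$ chains of $\mathcal G$.*

*Proof.* Let $K$ be a component of degree $0$ with two marks. We claim that its vertices form a possibly empty chain joining the two ports. This is clear for a ring. Otherwise the marks are on different edges, since $\mathcal G$ has no two-edge cut. If $K$ has two vertices, they form a rung.

A larger melonic graph has two vertex-disjoint melons. This is true at size two, and each insertion destroys at most one of the two while creating a new one. Each of these melons must carry a mark on one of its $D$ edges, or only two edges of $\mathcal G$ would leave it. So each carries exactly one, and is a rung of $\mathcal G$ linked to a connector. Absorbing one of them into its connector leaves a smaller melonic component with two marks. The claim follows by induction.

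Now view the connectors as edges between components, and suppress all the components just considered. Some node remains, because $\mathcal G$ is not a necklace. By (7), at most $2(L-1)+V$ nodes remain, and hence at most $3(L-1)+V$ edges. Each edge is a chain of $\mathcal G$. ∎

**Corollary A.3.** *If a skeleton that is not a necklace has $B\ge1$ maximal broken chains, then $B\le3\delta/D-3$.*

*Proof.* Use these chains as connectors. By maximality and Lemma A.2, $B\le3(L-1)+V$. The faces not internal to the chains correspond bijectively to the faces of the components $K$. Thus (1) and (6) give
$$
\delta=DL+\sum_K\delta(K)\ge DL+(D-2)V\ge\tfrac D3(3L+V).\qquad∎
$$

### A.3 Finding forced sets

We prove Proposition 3.2. Let $\mathcal G$ be a reduced skeleton. We may assume that its size exceeds $8$, so it is not a necklace. Let $r^*$ be the largest size of a forced set, put $\gamma=r^*-2F/D$, and let $n_2$ be the number of faces of length two. The proposition follows by taking a positive combination of the next two lemmas that eliminates $n_2$.

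The first lemma adds colors one at a time through 3-bubbles, an idea used in [8] for planar bubbles.

**Lemma A.4.** $\gamma\ge cF-Cn_2$.

*Proof.* Fix two colors $i,j$. Consider a bubble $b$ of colors $\{i,j,k\}$ and genus $h$, with $f_{ij},f_{ik},f_{jk}$ faces of the three kinds. Its $ik$- and $jk$-faces form a connected graph, with adjacency across the edges of color $k$. Choose a rooted spanning tree of this graph. It uses $f_{ik}+f_{jk}-1$ edges of color $k$.

By Euler's formula, $f_{ij}-1+2h$ edges of color $k$ remain. If $h\ge1$, they cannot form a forest on the $f_{ij}$ faces of colors $ij$. So one of them, the *extra edge*, lies on a cycle of $b$ that avoids the tree edges.

Do this for all $k\ne i,j$ and all such bubbles. The following edges, in this order, form a forced set:

1. one edge of each $ij$-face, with that face as its region;
2. the extra edges, each with its bubble as its region;
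3. the tree edges, from the leaves towards the roots, each with its child face as its region.

Write $F_{ij}$ for the number of $ij$-faces of $\mathcal G$, and $P_{ijk}$ for the number of planar $ijk$-bubbles. We obtain
$$
r^*\ge F_{ij}+\sum_{k\ne i,j}\big(F_{ik}+F_{jk}-P_{ijk}\big).
$$
Summing over the pairs $\{i,j\}$ gives $\binom{D+1}2r^*\ge(2D-1)F-3P$, where $P$ counts all planar 3-bubbles. Each face lies in $D-1$ 3-bubbles. With $f(b)$ the number of faces of $b$, it follows that
$$
\binom{D+1}2\gamma\ge(D-2)F-3P=\sum_bw(b),\qquad w(b)=\frac{D-2}{D-1}f(b)-3\cdot\mathbf 1_{b\text{ planar}} .
$$

Call a planar bubble with $f\le6$ *small* if it has a face of length two. Otherwise Euler's formula forces it to have six faces of length four, and we call it a *cube*. There are $n_s\le(D-1)n_2$ small bubbles, each with $w\ge-3$.

Call a bubble *good* if it is non-planar, or has $f\ge7$, or is a cube and $D\ge4$. In each case $w\ge f/14$. Let $A$ be the sum of $f$ over the good bubbles.

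Only the cubes for $D=3$ remain, and they have $w=0$. Each of them shares a face with a bubble that is not a cube. Otherwise all faces through its eight vertices would have length four. These vertices and their neighbors along the fourth color would then be closed under all colors, giving a graph of size at most $8$. Since each face lies in two bubbles, there are at most $A+6n_s$ such cubes.

For every $D$, we conclude that $(D-1)F\le7(A+6n_s)$. Hence $\sum_bw(b)\ge A/14-3n_s\ge cF-Cn_2$. ∎

**Lemma A.5.** $\gamma\ge cn_2-C$.

*Proof.* Suppose that a jacket $J$ carries $q\ge0$ vertex-disjoint cycles of $\mathcal G$ whose union does not separate $\Sigma_J$. Suppose also that they lie in distinct regions, none of which is a face of $J$. The dual graph of $J$ then has a rooted spanning tree that crosses none of the cycles. Take one edge of each cycle. Then take the edges crossed by the tree, from the leaves to the root, each with its child face as its region. This is a forced set of $q+F_J-1$ edges.

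Use $q=0$ for the other jackets and average. This gives
$$
\gamma\ge q/D!-1. \tag{8}
$$

Assume $n_2>0$. Every face of length two lies in a dipole, since $\mathcal G$ has no melon. So some set $I$ of colors is the set of internal colors of $s\ge cn_2$ dipoles. These are vertex-disjoint, and $s\le F$. We may assume $s\ge2$. Use them as connectors.

If they have at least three ports, (7) gives $s\le2L$. If they are rungs, Lemma A.2 gives $s\le9L+3V$, because chains have length at most three. By (8), it suffices to find $q\ge cL$ suitable cycles and, in the case of rungs, $q\ge cV$ suitable cycles.

*Cycles from $L$.* There are $L$ marks outside a spanning tree of $\Pi$. At least $L/D$ of them have the same color $k$, and these belong to different dipoles. Choose $i,j\in I$ and a jacket $J=(i,k,j,\dots)$. Take the $ij$-faces of length two in these dipoles, each as its own region. They are not faces of $J$.

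In $\Sigma_J$, the two edges of color $k$ leave such a cycle on one side, and all other edges leave on the other side. Detach these two edges from each chosen dipole and join them. The resulting graph is connected, because $\Pi$ stays connected without the chosen marks. It can be drawn in the complement of the cycles, running along both sides of each. That complement is therefore connected.

*Cycles from $V$.* Each component counted by $V$ has positive genus in some jacket. At least $V/D!$ of them do so in the same jacket $J$. Each shares a rung with at most two others, so we can select at least a third of them with no shared rung.

For a selected component $K$, call its vertices together with its two rungs a *block*. The blocks are disjoint. Let $Y$ consist of the edges leaving them, so that $|Y|\le4s\le4F$.

Route each marked edge of $K$ through an internal edge of the corresponding rung. This gives a subdivision of $K$ inside the block, with the same cyclic orders at its vertices. Its neighborhood in $\Sigma_J$ has positive genus, so the subdivision contains a cycle that does not separate this neighborhood. The neighborhoods are disjoint, so these cycles together do not separate $\Sigma_J$. They lie in distinct components of $\mathcal G-Y$. ∎

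### A.4 Counting skeletons

**Lemma A.6.** *The number of rooted graphs of size $m$ with $F$ faces and a forced set of $r\le F$ edges is at most*
$$
m!^{D-1}\,m^{1-r}\,(Cm/F)^{6F}.
$$

*Proof.* Encode a labelled graph by three pieces of data:

- the partial graph left after erasing the forced edges;
- the set $Y$, given by its white half-edges;
- a label on each of the $2r$ free half-edges, giving the kind of region assigned to its edge: a set of colors, or the symbol $Y$.

Each label specifies a subgraph, whose components are the regions of that kind. To decode, repeatedly join two free half-edges with the same label that are connected within the known part of that subgraph. Such half-edges lie in the same region. Each region is assigned only one edge, so the decoding never errs. It also finishes, because the earliest missing edge in Definition 3.1 can always be restored.

If $r_i$ edges of color $i$ are erased, there are $\binom m{r_i}m!/r_i!$ possibilities for that color. The number of partial graphs is thus at most
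$$
m!^{D+1}m^r\,\frac{(D+1)^{2r}}{r!^2}\le m!^{D+1}m^{-r}(Cm/F)^{2F}.
$$
Here we used $r\le F\le\binom{D+1}2m$, and that $(Cm/z)^z$ increases for $z\le Cm/e$. There are at most $(Cm/F)^{4F}$ choices of $Y$ and $C^F$ choices of labels. Dividing by $m!(m-1)!$ finishes the proof. ∎

Subsets of forced sets are forced. By Proposition 3.2, the number of rooted reduced skeletons of size $t$ with $F$ faces is therefore at most
$$
t!^{D-1}\;t^{\,C-(2/D+\eta)F}\,(Ct/F)^{6F}. \tag{9}
$$

A skeleton is recovered from its reduction by lengthening maximal chains, of which there are at most $\min(t,F)$. Adding $j$ rungs to one chain can be done in at most $D^{j+3}$ ways if it is broken, and in at most one way otherwise. A skeleton of size $m$ has at most $m$ rootings.

**Proof of Proposition 3.3.** Deleting a forced set in reverse order never disconnects a graph. For a reduced skeleton of size $t$, this gives
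$$
(2/D+\eta)F-C\le(D-1)t+1=2\delta/D+2F/D-1 .
$$
So $F\le C\delta$, and then $t\le C\delta$ by (1). By (9) and (1), there are at most $C^\delta\delta^{2\delta/D}$ rooted reduced skeletons of degree $\delta$.

Fix one, with $B$ maximal broken chains. The series of rooted skeletons reducing to it is bounded coefficientwise by
$$
u\frac{d}{du}\left[\frac{D^{3B}\,u^t}{(1-u)^t(1-Du)^B}\right].
$$
For $u<1/D$, this is at most $C^\delta$ if $B=0$, and at most $C^\delta(1-Du)^{-B-1}$ otherwise. Both are at most $C^\delta(1-Du)^{2-3\delta/D}$. The first case uses $\delta\ge D-1\ge2D/3$, and the second uses Corollary A.3.

Only the broken necklaces remain. They have $\delta=D$, and at most $(D+1)D^m$ rooted ones have size $m$. They contribute at most $C(1-Du)^{-1}$, as required. ∎

**Proof of Proposition 3.4.** A reduction of size $t$ with $F$ faces has weight $N^{-D}\nu^{2F/D-(D-1)t}$. The number of rooted skeletons of size $m$ reducing to it is at most
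$$
m\,D^{m-t+3F}\binom{m+F}{F}\le m\,D^{m-t}(C\nu/F)^F .
$$
Multiply these two quantities by (9). Since $t\ge cF$,
$$
\nu^{2F/D}\,t^{-(2/D+\eta)F}\le\nu^{-\eta F}(C\nu/F)^{F}.
$$
The total weight for a given $F$ is therefore at most
$$
D^{m-t}\Big(\frac{t!}{\nu^t}\Big)^{D-1}(C\nu)^C\,\Big(\frac{C\nu^{1-\eta/8}}{F}\Big)^{8F}.
$$
The inequality $(z/F)^F\le e^{z/e}$ bounds the last factor by $\exp(C\nu^{1-\eta/8})$. Summing over $F\le C\nu$ proves the upper bound.

For the lower bound, choose the $D+1$ bijections uniformly at random. If they do not define a skeleton, some set of $k$ white and $k$ black vertices, with $0<k<m$, is closed under $D$ of the colors. This has probability at most
$$
(D+1)\sum_{k=1}^{m-1}\binom mk^{2-D}=O(1/m).
$$
Hence there are $(1-o(1))\,m\cdot m!^{D-1}$ rooted skeletons of size $m$. By (1), each has weight at least $\nu^{-(D-1)m}$. ∎
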